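\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\VV}{\boldsymbol{V}}

\title{A short proof of the exact boundary controllability\\ of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claret, Lemoine and M\"unch proved that $y_{tt}-\Delta y+f(y)=0$ is exactly controllable from the boundary when $f$ grows like $|r|\ln^p|r|$ with a small constant. They allow $p<3/2$ for data in $L^2\times H^{-1}$ and $p=3/2$ for data in $H^1_0\times L^2$. We give a short proof of their theorem, including its constructive part. The source term is measured in $L^q$ with $1/q=1/2+1/s$, where $s$ is the Carleman parameter. The nonlinear estimates then reduce to H\"older's inequality on the unit ball of a weighted $L^2$ space. The proof also reaches $p=3/2$ in every part of the theorem.
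\end{abstract}

\textbf{AMS Classifications:} 35L71, 93B05.

\textbf{Keywords:} Semilinear wave equation, Boundary control, Carleman estimate, Logarithmic nonlinearity.

\section{Introduction and main results}

Throughout, $\Omega\subset\R^d$ is a bounded domain with $\CC^2$ boundary and outward normal $\nu$. We write $Q:=\Omega\times(0,T)$, $\Sigma:=\partial\Omega\times(0,T)$ and $L:=\partial_t^2-\Delta$. For $\Gamma_0\subset\partial\Omega$ and a continuous $f:\R\to\R$, we study
\begin{equation}\label{NL}
Ly+f(y)=0\ \text{ in }Q,\qquad y=v1_{\Gamma_0}\ \text{ on }\Sigma,\qquad (y(0),y_t(0))=(u_0,u_1).
\end{equation}
The data, the states and the regular controls belong to the spaces
\begin{gather*}
\HH:=L^2(\Omega)\times H^{-1}(\Omega),\qquad X:=\CC^0([0,T];L^2(\Omega))\cap\CC^1([0,T];H^{-1}(\Omega)),\\
\VV:=H^1_0(\Omega)\times L^2(\Omega),\qquad X^1:=\CC^0([0,T];H^1(\Omega))\cap\CC^1([0,T];L^2(\Omega)),\\
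U:=H^1(0,T;L^2(\partial\Omega))\cap\CC^0([0,T];H^{1/2}(\partial\Omega)).
\end{gather*}
Given $(u_0,u_1)$ and a target $(z_0,z_1)$ in $\HH$, we call $(y,v)\in X\times L^2(\Sigma)$ a \emph{controlled pair} if it solves \eqref{NL} in the sense of transposition and $(y(T),y_t(T))=(z_0,z_1)$.

For $f=0$, the existence of such pairs under geometric conditions is classical \cite{Lions}. Globally Lipschitz nonlinearities were treated in \cite{Zuazua91,LT}. Logarithmically superlinear ones were treated with distributed controls, for the growth $|r|\ln^2|r|$ when $d=1$ in \cite{Zuazua93}, and for $|r|\ln^p|r|$, $p<3/2$, in any dimension in \cite{FLZ}. Bhandari, Lemoine and M\"unch \cite{BLM} obtained boundary controls for $d=1$ by viewing $f(y)$ as a source term and absorbing it with a large Carleman parameter. Claret, Lemoine and M\"unch \cite{CLM} carried this method to every dimension. Later works deal with Neumann controls for $d=1$ \cite{Claret} and with Schr\"odinger equations \cite{ZL}.

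The purpose of this note is to give a short proof of the main theorem of \cite{CLM}, in the following slightly stronger form. We write $\ln_+:=\max(\ln,0)$.

\begin{theorem}\label{main}
Let $x_0\in\R^d\setminus\overline\Omega$ and $\Gamma_1:=\{x\in\partial\Omega:(x-x_0)\cdot\nu(x)>0\}$. Suppose that
\begin{equation}\label{geom}
\operatorname{dist}(\Gamma_1,\partial\Omega\setminus\Gamma_0)>0,\qquad T>2\max_{\overline\Omega}|x-x_0|.
\end{equation}
There is $\beta_0>0$, depending only on $\Omega,T,x_0,\Gamma_0$, such that the following holds. Let either $0\le p<3/2$ and $\beta^\star>0$, or $p=3/2$ and $0<\beta^\star\le\beta_0$.
\begin{itemize}
\item Let $f\in\CC^0(\R)$ satisfy, for some $\alpha_1,\alpha_2\ge0$,
\begin{equation}\label{H}\tag{$\mathbf H_p$}
|f(r)|\le\alpha_1+|r|\big(\alpha_2+\beta^\star\ln_+^p|r|\big)\qquad\forall r\in\R.
\end{equation}
Then a controlled pair exists for all $(u_0,u_1),(z_0,z_1)\in\HH$.

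\item Let $f\in\CC^1(\R)$ satisfy, for some $\alpha\ge0$,
\begin{equation}\label{Hprime}\tag{$\mathbf H'_p$}
|f'(r)|\le\alpha+\beta^\star\ln_+^p|r|\qquad\forall r\in\R.
\end{equation}
Then, for all $(u_0,u_1),(z_0,z_1)\in\HH$, the sequence $(y_k,v_k)_{k\ge1}$ of solutions of linear control problems given by \eqref{iter} converges in $X\times L^2(\Sigma)$ to a controlled pair $(y,v)$, and
\[
\|\rho(y_k-y)\|_{L^2(Q)}+\|\rho(v_k-v)\|_{L^2(\Sigma)}\le s^{1/2}\,2^{1-k}.
\]
Here $\rho$ is the weight \eqref{weight}, and its parameter $s$ is any number that is large enough in terms of $\alpha$, $f(0)$, the geometry and the $\HH$ norms of the data.

\item Let $f\in\CC^0(\R)$ satisfy \eqref{H}. Then a controlled pair exists in $X^1\times U$ for all $(u_0,u_1),(z_0,z_1)\in\VV$.
\end{itemize}
\end{theorem}

Theorem 1 of \cite{CLM} consists of the first two items for $p<3/2$ and the third for $p=3/2$. The value $p=3/2$ in the second item is announced in \cite[Remark 7]{CLM} for $d\le3$ and smoother data.

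The proof in \cite{CLM} uses weighted $L^\infty(0,T;L^2(\Omega))$ bounds for sources in fractional Sobolev spaces. It also uses weighted $H^1$ bounds with explicit powers of $s$, which take a long appendix. Compactness for the first item comes from interpolating between the two, and the third item needs a second fixed point argument. We keep the linearization and the dual construction of the controls, and replace those steps by three observations.
\begin{enumerate}
\item If the source is measured in $L^q(Q)$, $1/q=1/2+1/s$, instead of $L^2(Q)$, the Carleman gain $s^{-3/2}$ worsens only by the bounded factor $s^{(d+2)/s}$. H\"older's inequality then asks for the $L^s(Q)$ norm of $\ln_+^{3/2}|y|$, which is $O(s^{3/2})$ as soon as $\|\rho y\|_{L^2(Q)}\le1$. No other norm of $y$ has to be followed.
\item The map from sources to controlled states is compact because it factors through the adjoint of a Rellich embedding. The first two items thus need no regularity of the controls.
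\item For data in $\VV$, the fixed point already found is regular. Regularity is therefore needed for one fixed $s$ only, and a short translation argument gives it.
\end{enumerate}

The dual construction is that of Fursikov and Imanuvilov \cite{FI}, adapted to waves in \cite{BBE,CFM}. The dependence of the Carleman gain on the Lebesgue exponent of a potential appears in \cite{DZZ}. Handling a logarithm by a large, well chosen Lebesgue exponent is a device familiar from Yudovich's work \cite{Yud}. That a time cut-off makes optimal controls regular is due to \cite{DL,EZ}. As in \cite{EZ,BLM,CLM}, we prove it by difference quotients, arranged here as in Nirenberg's method of translations \cite{Nir}.

\paragraph{Outline -} Section \ref{sec:lin} treats the linear equation and Section \ref{sec:proof} proves Theorem \ref{main}. Apart from textbook material, they use only the known Carleman estimate that \cite{CLM} quotes from \cite{BBE}. The appendix, which is not new, recalls its proof under exactly our hypotheses.

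Constants $C$ depend only on $\Omega,T,x_0,\Gamma_0$, while constants $C_s$ may also depend on $s$. The norm of $L^m(Q)$ is written $\|\cdot\|_m$.

\section{Controllability results for the linear wave equation}\label{sec:lin}

We take the adjoint states on the whole time axis, so that they can be translated:
\begin{gather*}
P:=\{w\in\CC^0(\R;H^1_0(\Omega))\cap\CC^1(\R;L^2(\Omega)):\ Lw\in L^2(\Omega\times\R)\},\\
\|w\|_P^2:=\|(w(0),w_t(0))\|_{\VV}^2+\|Lw\|_{L^2(\Omega\times\R)}^2.
\end{gather*}
We use two standard well-posedness results; see \cite[Chapter I]{Lions} and \cite{LLT}.

\medskip\noindent
\textbf{(W1)} For each $t_0$, the map $w\mapsto(w(t_0),w_t(t_0),Lw)$ is an isomorphism from $P$ onto $\VV\times L^2(\Omega\times\R)$. For each bounded interval $I$ there is $C_I$ such that, for $t_0\in I$ and $w\in P$,
\[
\sup_{t\in I}\|(w(t),w_t(t))\|_{\VV}+\|\partial_\nu w\|_{L^2(\partial\Omega\times I)}\le C_I\big(\|(w(t_0),w_t(t_0))\|_{\VV}+\|Lw\|_{L^2(\Omega\times I)}\big).
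\]

\noindent
\textbf{(W2)} For $B\in L^1(0,T;H^{-1}(\Omega))$, $v\in L^2(\Sigma)$ and initial data in $\HH$, the problem
\begin{equation}\label{lin}
Ly=B\ \text{ in }Q,\qquad y=v\ \text{ on }\Sigma
\end{equation}
has a unique transposition solution $y\in X$, which depends continuously on these data. It is characterized by its initial data and the Green formula
\begin{equation}\label{green}
\int_Q y\,Lz+\int_\Sigma v\,\partial_\nu z+\Big[\langle y_t,z\rangle-\int_\Omega y\,z_t\Big]_{t=0}^{t=T}=\int_0^T\langle B,z\rangle\qquad\forall z\in P,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}(\Omega)$ and $H^1_0(\Omega)$.

\medskip
By \eqref{geom}, we can fix $\beta\in(0,1)$, $\delta>0$ and then $\lambda>0$ such that
\begin{equation}\label{param}
\max_{\overline\Omega}|x-x_0|<\beta\Big(\frac T2-2\delta\Big),\qquad 2\lambda(1-\beta)\operatorname{dist}(x_0,\Omega)^2>1.
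\end{equation}
We also fix $\eta\in\CC_c^\infty(0,T)$ and $\Psi\in\CC^\infty(\R^d)$, with values in $[0,1]$, such that $\eta=1$ on $[\delta,T-\delta]$, $\Psi=1$ on $\Gamma_1$ and $\Psi=0$ on $\partial\Omega\setminus\Gamma_0$. The weights are those of \cite{BBE,CLM}: on $\overline\Omega\times\R$,
\begin{equation}\label{weight}
\psi:=|x-x_0|^2-\beta\Big(t-\frac T2\Big)^2+M_0,\qquad\phi:=e^{\lambda\psi},\qquad\rho:=e^{-s\phi},\qquad\mu:=s\eta^2\Psi\rho^{-2},
\end{equation}
where $M_0$ is fixed so that $\psi>0$ on $\overline Q$. With $c:=\max_{\overline Q}\phi$, we have $e^{-cs}\le\rho\le e^{-s}$ in $Q$. Since $\phi$ is Gaussian in $t$, the functions $\rho^{-2}\ge1$ and $\mu$ are bounded and Lipschitz on $\overline\Omega\times\R$ for each $s$. We set
\[
a_s(w,z):=\int_{\Omega\times\R}\rho^{-2}Lw\,Lz+\int_{\partial\Omega\times\R}\mu\,\partial_\nu w\,\partial_\nu z,\qquad w,z\in P.
\]
The Carleman estimate of Baudouin, de Buhan and Ervedoza \cite{BBE} takes the following form (see the appendix).

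\begin{prop}\label{carleman}
There are $s_0\ge d+2$ and $C>0$ such that, for all $s\ge s_0$ and $w\in P$,
\begin{equation}\label{carl}
s\int_Q\rho^{-2}\big(w_t^2+|\nabla w|^2\big)+s^3\int_Q\rho^{-2}w^2\le C\,a_s(w,w).
\end{equation}
\end{prop}

Averaging (W1) over $t_0\in(0,T)$ and using \eqref{carl} gives $\|w\|_P^2\le Ca_s(w,w)$. Also $a_s(w,w)\le C_s\|w\|_P^2$ by (W1). Hence $a_s$ is an equivalent scalar product on the Hilbert space $P$.

\subsection{Estimate for the state-control pair with $B\in L^q(Q)$}

For $s\ge s_0$, we define conjugate exponents $q<2<q'$ by
\[
\frac1q=\frac12+\frac1s,\qquad\frac1{q'}=\frac12-\frac1s .
\]
Since $s\ge d+2$, we have $q'\le q_*:=2+4/d$. The exponent $q_*$ is subcritical for the Sobolev embedding in dimensions $d$ and $d+1$. Thus $H^1(Q)\subset L^{q_*}(Q)$ compactly, and $L^q(Q)\subset L^1(0,T;H^{-1}(\Omega))$ continuously.

For $B\in L^1(0,T;H^{-1}(\Omega))$, the Riesz theorem provides a unique $w\in P$ with
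\begin{equation}\label{var}
a_s(w,z)=\int_0^T\langle B,z\rangle\qquad\forall z\in P.
\end{equation}
We set
\[
S_sB:=(\rho^{-2}Lw)|_Q,\qquad K_sB:=(\mu\,\partial_\nu w)|_\Sigma .
\]
Note that $K_sB$ vanishes outside $\Gamma_0\times\operatorname{supp}\eta$.

\begin{prop}\label{control}
Let $s\ge s_0$. The linear map $(S_s,K_s)$ is bounded from $L^1(0,T;H^{-1}(\Omega))$ to $X\times L^2(\Sigma)$, and $(S_sB,K_sB)$ solves \eqref{lin} with zero Cauchy data at $t=0$ and at $t=T$. Moreover $S_s:L^q(Q)\to L^2(Q)$ is compact, and
\begin{equation}\label{key}
\|\rho\,S_sB\|_2+s^{-1/2}\|\rho\,K_sB\|_{L^2(\Sigma)}\le C_0\,s^{-3/2}\|\rho B\|_q\qquad\forall B\in L^q(Q),
\end{equation}
with a constant $C_0$ independent of $s$.
\end{prop}

\begin{proof}
Let $y\in X$ solve \eqref{lin} with $v=K_sB$ and zero initial data. By (W1) and (W2), $(y,v)$ depends continuously on $B$. Subtracting \eqref{green} from \eqref{var} gives
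\[
\int_{\Omega\times\R}(\rho^{-2}Lw-y1_Q)\,Lz=\langle y_t(T),z(T)\rangle-\int_\Omega y(T)z_t(T)\qquad\forall z\in P.
\]
The triple $(z(T),z_t(T),Lz)$ is arbitrary by (W1). Hence $y=S_sB$ and $y(T)=y_t(T)=0$.

The restriction $P\to L^{q'}(Q)$ is compact, since it factors through $H^1(Q)$. By \eqref{var}, its adjoint is the map $B\mapsto w$ from $L^q(Q)$ to $(P,a_s)$. This map is therefore compact, and so is $S_s$.

Let $u:=\rho^{-1}w$ and $N:=a_s(w,w)^{1/2}$. By \eqref{carl},
\[
\|u\|_2\le Cs^{-3/2}N,\qquad\|u\|_{q_*}\le C\|u\|_{H^1(Q)}\le Cs^{-1/2}N.
\]
With $\theta:=(d+2)/s\in(0,1]$, we have $1/q'=(1-\theta)/2+\theta/q_*$ and $s^\theta\le2^{d+2}$. H\"older's inequality yields
\[
\|u\|_{q'}\le\|u\|_2^{1-\theta}\|u\|_{q_*}^\theta\le Cs^{\theta-3/2}N\le Cs^{-3/2}N.
\]
Taking $z=w$ in \eqref{var} gives $N^2\le\|\rho B\|_q\|u\|_{q'}$, so $N\le Cs^{-3/2}\|\rho B\|_q$. Since $\eta^2\Psi\le1$, each term on the left of \eqref{key} is at most $N$.
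\end{proof}

\subsection{Regularity of the state-control pair with $B\in L^2(Q)$}

The next result serves only for the third item of Theorem \ref{main}. The size of its constants plays no role.

\begin{prop}\label{regular}
For each $s\ge s_0$, the map $(S_s,K_s)$ is bounded from $L^2(Q)$ to $X^1\times U$.
\end{prop}

\begin{proof}
\emph{The adjoint state.} Let $w$ solve \eqref{var}, so that $\|w\|_P\le C_s\|B\|_2$. By (W1), the translations $\tau_hz(t):=z(t+h)$, $0<h\le1$, are uniformly bounded on $P$. For $z\in P$, we apply \eqref{var} to $\tau_{-h}z-z$ and change the time variable:
\begin{align*}
a_s(\tau_hw-w,z)&=a_s(\tau_hw,z)-a_s(w,\tau_{-h}z)+\int_QB\,(\tau_{-h}z-z)\\
&=\int_{\Omega\times\R}(\rho^{-2}-\tau_h\rho^{-2})\,L\tau_hw\,Lz
+\int_{\partial\Omega\times\R}(\mu-\tau_h\mu)\,\partial_\nu\tau_hw\,\partial_\nu z\\
&\qquad+\int_QB\,(\tau_{-h}z-z).
\end{align*}
The weights are Lipschitz, $\mu-\tau_h\mu$ vanishes for $t\notin[-1,T]$, and $\|\tau_{-h}z-z\|_2\le h\|z_t\|_{L^2(\Omega\times(-1,T))}$. By (W1), each of the three integrals is thus at most $C_sh\|B\|_2\|z\|_P$. The choice $z=\tau_hw-w$ gives
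\[
\|\tau_hw-w\|_P\le C_s\,h\,\|B\|_2.
\]
So $(\tau_hw-w)/h$ converges weakly in $P$ along a sequence $h\to0$, and the limit can only be $w_t$. Hence $w_t\in P$, $\|w_t\|_P\le C_s\|B\|_2$ and $(\partial_\nu w)_t=\partial_\nu w_t\in L^2(\Sigma)$. Each membership below comes with a bound by $C_s\|B\|_2$.

\emph{The control.} As $w,w_t\in P$, we have $Lw\in H^1(\R;L^2(\Omega))$ and $\Delta w=w_{tt}-Lw\in\CC^0([0,T];L^2(\Omega))$. Elliptic regularity gives $w\in\CC^0([0,T];H^2(\Omega))$. Therefore $v:=K_sB=\mu\,\partial_\nu w\in U$.

\emph{The state.} This step is classical \cite{LLT}. The part of $S_sB$ generated by the source $B$ lies in $X^1$ by (W1). Let $y$ be the remaining part, generated by the boundary value $v$ with zero source and zero initial data. Since $v(0)=0$, $y$ is the time primitive of the solution generated by $v_t\in L^2(\Sigma)$, so $y_t\in X$ by (W2). Formula \eqref{green} with separated variables gives, for all $t$,
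\[
\int_\Omega y(t)\Delta\zeta=\langle y_{tt}(t),\zeta\rangle+\int_{\partial\Omega}v(t)\,\partial_\nu\zeta\qquad\forall\zeta\in H^2(\Omega)\cap H^1_0(\Omega).
\]
The $H^1(\Omega)$ solution of the Dirichlet problem with Laplacian $y_{tt}(t)\in H^{-1}(\Omega)$ and trace $v(t)\in H^{1/2}(\partial\Omega)$ satisfies the same identity. It equals $y(t)$, because $\Delta\zeta$ is arbitrary in $L^2(\Omega)$. Hence $y\in\CC^0([0,T];H^1(\Omega))$.
\end{proof}

The initial and final data are now dealt with once, independently of $s$.

\begin{cor}\label{data}
For $(u_0,u_1),(z_0,z_1)\in\HH$, problem \eqref{NL} with $f=0$ has a controlled pair $(y^*,v^*)$ with $v^*=v^*1_{\Gamma_0}$ and
$\|y^*\|_2\le C(\|(u_0,u_1)\|_{\HH}+\|(z_0,z_1)\|_{\HH})$. If the data are in $\VV$, then $(y^*,v^*)\in X^1\times U$.
\end{cor}

\begin{proof}
Let $y^0$ and $y^T$ solve \eqref{lin} with $B=0$ and $v=0$, with Cauchy data $(u_0,u_1)$ at $t=0$ and $(z_0,z_1)$ at $t=T$ respectively. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. Then $\bar y:=\chi y^0+(1-\chi)y^T$ has the required Cauchy data at both ends. It solves \eqref{lin} with $v=0$ and source
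\[
G:=2\chi'(y^0-y^T)_t+\chi''(y^0-y^T)\in\CC^0([0,T];H^{-1}(\Omega)).
\]
By Proposition \ref{control}, we may take $(y^*,v^*):=(\bar y-S_{s_0}G,-K_{s_0}G)$. For data in $\VV$, we have $\bar y\in X^1$ and $G\in L^2(Q)$, and Proposition \ref{regular} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We set
\[
\beta_0:=\frac{e^{-2c}}{8C_0}.
\]
If $p<3/2$, the function $\beta^\star\ln_+^p-\beta_0\ln_+^{3/2}$ is bounded above. After increasing $\alpha_2$ or $\alpha$, we may thus assume that $p=3/2$ and $\beta^\star=\beta_0$. Also, \eqref{Hprime} implies \eqref{H} with $\alpha_1=|f(0)|$ and $\alpha_2=\alpha$. With $(y^*,v^*)$ from Corollary \ref{data}, we fix any $s\ge s_0$ such that
\begin{equation}\label{choice}
e^{-s}\|y^*\|_2\le\frac12,\qquad C_0(\alpha_1+\alpha_2)(1+|Q|)\,s^{-3/2}\le\frac18 .
\end{equation}
All three parts use the same ball and the same map:
\[
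\CC(s):=\{y\in L^2(Q):\|\rho y\|_2\le1\},\qquad\Lambda_s(y):=y^*-S_sf(y).
\]

\begin{lemma}\label{loglemma}
The map $y\mapsto f(y)$ is continuous from $L^2(Q)$ to $L^q(Q)$ and bounded on bounded sets. For $y\in\CC(s)$, the function $m_y:=\alpha_2+\beta_0\ln_+^{3/2}|y|$ satisfies
\begin{equation}\label{pot}
C_0\,s^{-3/2}\|m_y\|_s\le\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality $\ln_+|r|\le|r|^\varepsilon/\varepsilon$, with $\varepsilon=4/(3s)$, gives
\begin{equation}\label{log}
\ln_+^{3/2}|r|\le s^{3/2}|r|^{2/s}\qquad\forall r\in\R.
\end{equation}
Since $1+2/s=2/q$, it follows that $|f(r)|$ is bounded by a multiple of $1+|r|^{2/q}$. The first claim is then the usual continuity of Nemytskii operators. If $y\in\CC(s)$, then $\|y\|_2\le e^{cs}$, and \eqref{log} gives
\[
\big\|\ln_+^{3/2}|y|\big\|_s\le s^{3/2}\|y\|_2^{2/s}\le e^{2c}s^{3/2}.
\]
By \eqref{choice} and the definition of $\beta_0$, each term of $m_y$ contributes at most $1/8$ to \eqref{pot}.
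\end{proof}

In particular $\Lambda_s$ is well defined on $L^2(Q)$. By Proposition \ref{control} and linearity, every fixed point $y$ of $\Lambda_s$ gives a controlled pair for \eqref{NL}, namely
\begin{equation}\label{pair}
(y,v)=\big(y^*-S_sf(y),\ v^*-K_sf(y)\big).
\end{equation}

\subsection{First part of Theorem \ref{main}}\label{part1}

Let $y\in\CC(s)$. Since $|f(y)|\le\alpha_1+m_y|y|$ and $1/q=1/2+1/s$, H\"older's inequality and \eqref{key}, \eqref{choice}, \eqref{pot} give
\[
\|\rho\Lambda_s(y)\|_2\le e^{-s}\|y^*\|_2+C_0s^{-3/2}\big(\alpha_1|Q|^{1/q}+\|m_y\|_s\|\rho y\|_2\big)\le\frac12+\frac18+\frac14<1.
\]
So $\Lambda_s$ maps the closed, bounded, convex set $\CC(s)\subset L^2(Q)$ into itself. It is continuous with relatively compact image, by Lemma \ref{loglemma} and the compactness of $S_s$. Schauder's theorem provides a fixed point. \qed

\subsection{Second part of Theorem \ref{main}}

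Let $y,\tilde y\in\CC(s)$ and $B:=f(y)-f(\tilde y)$. The mean value theorem gives $|B|\le(m_y+m_{\tilde y})|y-\tilde y|$. By \eqref{key}, H\"older's inequality and \eqref{pot},
\begin{equation}\label{contr}
\|\rho\,S_sB\|_2+s^{-1/2}\|\rho\,K_sB\|_{L^2(\Sigma)}\le\frac12\|\rho(y-\tilde y)\|_2 .
\end{equation}
Thus $\Lambda_s$ is a contraction of $\CC(s)$ for the complete metric $\|\rho(y-\tilde y)\|_2$. Let $y$ be its fixed point and $(y,v)$ the controlled pair \eqref{pair}. Starting from any $y_0\in\CC(s)$, for instance $y_0=0$, define
\begin{equation}\label{iter}
(y_{k+1},v_{k+1}):=\big(y^*-S_sf(y_k),\ v^*-K_sf(y_k)\big),\qquad k\ge0.
\end{equation}
This pair drives the linear equation with source $-f(y_k)$ from $(u_0,u_1)$ to $(z_0,z_1)$. By \eqref{contr}, the errors
\[
e_k:=\|\rho(y_k-y)\|_2+s^{-1/2}\|\rho(v_k-v)\|_{L^2(\Sigma)}
\]
satisfy $e_1\le1$ and $e_{k+1}\le e_k/2$, which gives the stated rate. Finally $f(y_k)\to f(y)$ in $L^q(Q)$ by Lemma \ref{loglemma}, so $(y_k,v_k)\to(y,v)$ in $X\times L^2(\Sigma)$ by Proposition \ref{control}. \qed

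\subsection{Third part of Theorem \ref{main}}

Let the data be in $\VV$, so that $(y^*,v^*)\in X^1\times U$, and let $y$ be the fixed point of Section \ref{part1}. By \eqref{pair} and Proposition \ref{regular}, it suffices to show that $f(y)\in L^2(Q)$.

The operator $S_s$ is bounded from $L^q(Q)$ to $L^2(Q)$, and from $L^2(Q)$ to $X^1\subset H^1(Q)\subset L^{q'}(Q)$. By the Riesz--Thorin theorem at the midpoint, it is bounded from $L^{2s/(s+1)}(Q)$ to $L^{2s/(s-1)}(Q)$. By \eqref{log} with $2s$ in place of $s$, $|f(r)|$ is bounded by a multiple of $1+|r|^{(s+1)/s}$. As $y\in L^2(Q)$, we obtain successively
\[
f(y)\in L^{2s/(s+1)}(Q),\qquad y=y^*-S_sf(y)\in L^{2s/(s-1)}(Q),\qquad f(y)\in L^2(Q),
\]
the last because $(s+1)/s\le s/(s-1)$. \qed

\appendix

\section{Appendix: Proof of Proposition \ref{carleman}}

The estimate is stated in \cite[Theorem 1.1]{BBE} for a smooth domain, without time cut-off, and with observation on $\{(x-x_0)\cdot\nu\ge0\}$. The method of \cite{Ima,BBE}, which we recall, gives the form used here and in \cite{CLM}.

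Both sides of \eqref{carl} are continuous on $P$. By mollification in time and elliptic regularity for $\Delta w=w_{tt}-Lw$, we may assume that $w\in\CC^\infty(\R;H^2(\Omega)\cap H^1_0(\Omega))$. By \eqref{param}, there is $\kappa>0$ such that $\phi_t+|\nabla\phi|\le-2\kappa$ on $\overline\Omega\times[T-2\delta,T]$. Set
\[
e:=w_t^2+|\nabla w|^2+\kappa^2s^2w^2,\qquad E(t):=\int_\Omega\rho^{-2}e.
\]
We prove, for $s$ large and for each of the intervals $I=(0,\delta)$, $(\delta,T-\delta)$, $(T-\delta,T)$, that
\begin{equation}\label{piece}
s\int_IE\le C\Big(a_s(w,w)+\int_0^TE\Big).
\end{equation}
Adding the three inequalities and absorbing the last term gives \eqref{carl}.

\medskip\noindent
\textbf{Step 1. The end intervals.} On $[T-2\delta,T]$, integration by parts and Young's inequality give
\[
E'=\int_\Omega\rho^{-2}\big(2s\phi_te-4sw_t\nabla\phi\cdot\nabla w+2\kappa^2s^2ww_t+2w_tLw\big)\le-2\kappa sE+\frac1{\kappa s}\int_\Omega\rho^{-2}|Lw|^2 .
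\]
We integrate over $(t_0,T)$ and average over $t_0\in(T-2\delta,T-\delta)$. This gives \eqref{piece} for $I=(T-\delta,T)$. The change $t\mapsto T-t$ gives it for $I=(0,\delta)$.

\medskip\noindent
\textbf{Step 2. The middle interval.} Write $\partial u:=(\nabla u,u_t)$ and $Du:=(\nabla u,-u_t)$. For $\xi=(\xi_x,\xi_t)\in\R^d\times\R$, let $g(\xi):=|\xi_x|^2-\xi_t^2$, and let $\phi''(\xi)$ be the Hessian quadratic form of $\phi$ in $(x,t)$. Set $u:=\rho^{-1}\eta w$, $b:=(1+\beta)\lambda\phi$ and $k:=L\phi+2b$. Then
\begin{equation}\label{conj}
\rho^{-1}L(\eta w)-2sbu=Au+sZu,\qquad Au:=Lu-s^2g(D\phi)u,\qquad Zu:=2D\phi\cdot\partial u-ku .
\end{equation}
Since $u$ vanishes on $\Sigma$ and near $t=0$ and $t=T$, integrations by parts give
\begin{align*}
2\int_QLu\;D\phi\cdot\partial u&=\int_Q\big(2\phi''(Du)+L\phi\;g(Du)\big)-\int_\Sigma\partial_\nu\phi\,|\partial_\nu u|^2,\\
\int_QLu\;ku&=\int_Q\Big(k\,g(Du)+\frac12(Lk)u^2\Big),\\
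-2\int_Qg(D\phi)\,u\;D\phi\cdot\partial u&=\int_Q\big(2\phi''(D\phi)-L\phi\;g(D\phi)\big)u^2 .
\end{align*}
Hence
\[
\int_QAu\,Zu=2\int_Q(\phi''-bg)(Du)+2s^2\int_Q(\phi''+bg)(D\phi)\,u^2-\frac12\int_Q(Lk)u^2-\int_\Sigma\partial_\nu\phi\,|\partial_\nu u|^2 .
\]
We have $\phi''(\xi)=\lambda\phi\,\big(2|\xi_x|^2-2\beta\xi_t^2+\lambda(\partial\psi\cdot\xi)^2\big)$. With $n:=g(D\psi)$, it follows that
\begin{align*}
(\phi''-bg)(\xi)&\ge(1-\beta)\lambda\phi\,|\xi|^2,\\
(\phi''+bg)(D\phi)&=(\lambda\phi)^3\big(8(1-\beta)|x-x_0|^2+(1+3\beta)n+\lambda n^2\big)\ge(\lambda\phi)^3\Big(8(1-\beta)|x-x_0|^2-\frac4\lambda\Big).
\end{align*}
The last quantity is positive on $\overline Q$ by \eqref{param}. Moreover $\partial_\nu\phi=2\lambda\phi\,(x-x_0)\cdot\nu\le0$ outside $\Gamma_1$. Since $\|Au+sZu\|_2^2\ge2s\int_QAu\,Zu$, \eqref{conj} yields, for $s$ large,
\[
s\|\partial u\|_2^2+s^3\|u\|_2^2\le C\|\rho^{-1}L(\eta w)\|_2^2+Cs\int_{\Gamma_1\times(0,T)}\eta^2\rho^{-2}|\partial_\nu w|^2 .
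\]
As $L(\eta w)=\eta Lw+2\eta'w_t+\eta''w$, the right side is bounded by that of \eqref{piece}. As $w=\rho u$ for $t\in(\delta,T-\delta)$, the left side controls $s\int_\delta^{T-\delta}E$. \qed

\end{document}
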